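\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\bbeta{\boldsymbol{\beta}}
\def\OO{\mathcal O}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cY{\mathcal Y}
\newcommand\cS{\mathcal S}
\newcommand\BC{H^{1,1}_{\rm BC}}
\newcommand\NA{\overline{\rm NA}}
\newcommand\NE{\overline{\rm NE}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A K\"ahler criterion for log canonical varieties]{A K\"ahler Criterion for Log Canonical Varieties in Fujiki's Class $\mathcal C$}
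\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact generalized log canonical variety $X$ in Fujiki's class $\mathcal C$ is K\"ahler if and only if it carries a log big class and contains no rational curve $C$ with $-[C]\in\NA(X)$. No $\Q$-factoriality is assumed, and there is a version for pairs with arbitrary singularities and for non-normal spaces. We also construct a $\Q$-factorial log canonical threefold which shows that log bigness can be neither omitted nor replaced by bigness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex variety which is bimeromorphic to a K\"ahler manifold need not be K\"ahler. The simplest obstruction is a \emph{null curve}, by which we mean an irreducible curve $C\subset X$ such that $-[C]$ lies in the closed cone $\NA(X)$ generated by the closed positive currents of bidimension $(1,1)$. In Hironaka's classical examples there are rational null curves, and the minimal model program suggests that this is a general phenomenon.

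Peternell \cite{Pet86} proved that a smooth Moishezon threefold without rational curves is projective. By \cite{Sho97} and \cite{BCHM10} this holds in every dimension. Numerical projectivity criteria were given by Koll\'ar \cite{Kol91} for $\Q$-factorial Moishezon threefolds, and by Villalobos-Paz \cite{VP21} for $\Q$-factorial klt Moishezon varieties. In the K\"ahler setting, Hacon, Li and Xie \cite[Theorem 1.3]{HLX26} showed that a non-K\"ahler variety $X$ in class $\mathcal C$ which underlies a generalized klt pair has
\begin{enumerate}
\item[(a)] a null rational curve, or
\item[(b)] a small $\Q$-factorial K\"ahler modification.
\end{enumerate}
They deduce a characterization of K\"ahler varieties in the strongly $\Q$-factorial case \cite[Corollary 1.4]{HLX26}. Without $\Q$-factoriality, alternative (b) leaves open whether $X$ itself is K\"ahler, and the theorem does not apply to singularities worse than klt.

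Our main result is a characterization which requires neither $\Q$-factoriality nor klt singularities. Given a generalized pair $(X,B+\bbeta)$, we say that a class in $\BC(X)$ is \emph{log big} if it is big on $X$ and on every log canonical center. It is not required to be nef.

\begin{theorem}\label{t-main}
Let $(X,B+\bbeta)$ be a generalized log canonical pair, where $X$ is a compact variety in Fujiki's class $\mathcal C$. Then $X$ is K\"ahler if and only if
\begin{enumerate}
\item $X$ contains no rational curve $C$ with $-[C]\in\NA(X)$, and
\item $\BC(X)$ contains a log big class.
\end{enumerate}
\end{theorem}

For generalized klt pairs, condition (2) only asks for a big class. Such a class exists on every manifold in class $\mathcal C$ and on every $\Q$-factorial Moishezon variety. We obtain the following sharpening of the above dichotomy.

\begin{corollary}\label{c-klt}
Let $(X,B+\bbeta)$ be a generalized klt pair, where $X$ is compact, in class $\mathcal C$, and not K\"ahler. Let $\nu:X'\to X$ be a K\"ahler log resolution to which $\bbeta$ descends. Then either
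\begin{enumerate}
\item $X$ contains a null rational curve, or
\item there is no big class in the vector space spanned by $\nu^*\BC(X)$, $K_{X'}$, $\bbeta_{X'}$, the components of $\nu^{-1}_*B$ and the $\nu$-exceptional divisors.
\end{enumerate}
\end{corollary}

Thus alternative (b) can be deleted whenever $X$ carries a big class, and also whenever $B+\bbeta_X$ is modified big or $X$ is of general type.

One would like to remove condition (2) from Theorem \ref{t-main}. Our second result shows that this is impossible. It also shows that the criteria of \cite{VP21} and \cite{HLX26} become false if klt is simply replaced by log canonical.

\begin{theorem}\label{t-example}
There is a strongly $\Q$-factorial Moishezon threefold $X$ with Gorenstein log canonical singularities such that $K_X$ is big, $X$ contains no rational curves, and neither $X$ nor any small modification of $X$ is K\"ahler.
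\end{theorem}

We do not settle whether condition (2) is redundant for klt pairs. A positive answer would produce new rational curves on Calabi--Yau threefolds of Picard number one, see Remark \ref{r-cy}.

Theorem \ref{t-main} follows from a more general statement, which exhibits the K\"ahler class. We write $\Nlc$ and $\Nklt$ for the non-log canonical and the non-klt locus.

\begin{theorem}\label{t-general}
Let $X$ be a reduced compact complex space in class $\mathcal C$. Let $(Y,B+\bbeta)$ be a generalized pair, with $Y$ possibly disconnected, and let $f:Y\to X$ be a surjective projective morphism such that $[K_Y+B+\bbeta_Y]=f^*\eta$ for some $\eta\in\BC(X)$. Put $W=f(\Nlc(Y,B+\bbeta))$. Suppose that $\theta,\alpha\in\BC(X)$ satisfy the following conditions.
\begin{enumerate}
\item If $Z\not\subset W$ is the image of a component of $Y$ or of a log canonical center, then $\theta$ is big on $Z$.
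\item $\alpha$ is nef, positive on every rational curve, and big on every subvariety of $W$.
\end{enumerate}
Then for every sufficiently small $\epsilon>0$, the class $\eta+\epsilon\theta+t\alpha$ is K\"ahler for $t\gg0$.
\end{theorem}

In particular, a generalized pair with arbitrary singularities is K\"ahler if and only if the two conditions of Theorem \ref{t-main} hold and some nef class is K\"ahler on the non-log canonical locus. Taking $f$ to be the normalization, the theorem also applies to semi-log canonical pairs.

We record two more consequences. The first extends \cite[Theorem 4.3]{HLX26} and \cite[Theorem 1.7]{HX26}, which treat generalized klt pairs.

\begin{corollary}\label{c-kleiman}
Let $(X,B+\bbeta)$ be as in Theorem \ref{t-main}. If $[K_X+B+\bbeta_X]$ is nef, log big, and positive on every rational curve, then it is K\"ahler.
\end{corollary}

The second extends \cite[Corollary 1.3]{VP21}. Its last part applies to every normal $\Q$-factorial Moishezon threefold, and it locates the curve in Koll\'ar's criterion.

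\begin{corollary}\label{c-proj}
Let $X$ be a normal compact Moishezon variety and let $B\geq0$ be an $\R$-divisor such that $K_X+B$ is $\R$-Cartier.
\begin{enumerate}
\item If $(X,B)$ is log canonical, then $X$ is projective if and only if it carries a log big line bundle and contains no rational curve $C$ with $-[C]\in\NE(X)$.
\item If $X$ is $\Q$-factorial and not projective, and $\dim\Nklt(X,B)\leq1$, then there is a curve $C$ with $-[C]\in\NE(X)$ which is rational or is a component of $\Nklt(X,B)$.
\end{enumerate}
\end{corollary}

\subsection{Strategy of the proof}
The proofs in \cite{VP21} and \cite{HLX26} run a minimal model program from a resolution towards $X$, and so they stop at a $\Q$-factorial model. We construct the K\"ahler class on $X$ directly. If there are no null rational curves, then some nef class $\alpha$ is positive on all rational curves. By the gluing method of Demailly and P\u{a}un \cite{DP04}, it suffices to show that $\eta+\epsilon\theta+t\alpha$ is big on each subvariety $V$ for $t\gg0$.

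By repeated adjunction we pass to a pair whose image contains $V$ and which is klt over the general point of $V$. Since $\theta$ is big on this image, adding $\epsilon\theta$ makes the nef part of the pair strictly positive in the directions of $X$. Ou's uniruledness criterion \cite{Ou25} and the positivity of relative canonical classes then show that $\eta+\epsilon\theta+t\alpha$ is big on the image. We use this big class to create a new log canonical center over $V$, apply adjunction again, and continue until the image is $V$.

The use of log canonical thresholds and relative canonical classes to find rational curves on K\"ahler varieties is due to Cao and H\"oring \cite{CH20}, and was developed in \cite{HP24} and \cite[Section 4]{HLX26}. There it is applied to a maximal component of the null locus of a nef class. Our class is not known to be nef, so we have to reach every subvariety. To do this we keep the whole fibration over a center, in the spirit of quasi-log varieties \cite{Amb03} and crepant log structures \cite{Kol13}. We need no canonical bundle formula, and we use the minimal model program only for projective bimeromorphic morphisms.

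\subsection{Organization of the paper}
Section \ref{s-prelim} contains the positivity results that we need, and Section \ref{s-adj} treats adjunction. Theorems \ref{t-main} and \ref{t-general} and their corollaries are proved in Section \ref{s-proof}. The example is constructed in Section \ref{s-example}.

\section{Preliminaries}\label{s-prelim}

Complex spaces are reduced, and varieties are irreducible. Except in local arguments, all spaces are compact and in class $\mathcal C$. This class is stable under passing to subspaces and to sources of projective morphisms. By a \emph{resolution} we mean a projective bimeromorphic morphism from a K\"ahler manifold. By Hironaka's Chow lemma, there are resolutions which are compositions of blow-ups and dominate any given model. Such a resolution carries a divisor $E\geq0$ such that $-E$ is relatively ample. We often use the same symbol for a divisor or a closed form and for its class.

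\subsection{Positivity of Bott--Chern classes}
Let $\mathcal H_X$ be the sheaf of real parts of holomorphic functions. The space $\BC(X)=H^1(X,\mathcal H_X)$ is finite dimensional, and its elements are represented by forms with smooth local potentials. A class is \emph{K\"ahler} if these potentials can be chosen strictly plurisubharmonic. We regard $\NA(X)$ as a cone in $\BC(X)^\vee$.

We call $\alpha\in\BC(X)$ \emph{nef} if $\pi^*\alpha$ is nef whenever $T$ is a compact K\"ahler manifold and $\pi:T\to X$ is generically finite onto its image. By the duality theorem of \cite{DP04} on $T$, this holds if $\alpha\geq0$ on $\NA(X)$. In particular it holds if $\alpha$ is nef in the usual metric sense.

A class is \emph{big on} a subvariety $Z$ if its pullback to a resolution of $Z$ contains a K\"ahler current. Every class is big on a point. Bigness is an open condition, and it is preserved by adding a nef class.

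\begin{lemma}\label{l-big}
\leavevmode
\begin{enumerate}
\item Let $g:M\to T$ be a surjective morphism of compact K\"ahler manifolds. If $g^*\xi$ is pseudo-effective (resp.\ big), then so is $\xi$. In particular, bigness can be tested on generically finite covers.
\item Let $\xi$ be big on $Z$ and let $A\subsetneq Z$ be closed analytic. There are a resolution $\pi:T\to Z$, a K\"ahler form $\omega$ and an $\R$-divisor $D\geq0$ such that
\[\pi^*\xi=\omega+D.\]
We may assume that $\Supp D=\pi^{-1}(A_0)$, where $A\subset A_0\subsetneq Z$ is closed analytic and $\pi$ is an isomorphism over $Z\setminus A_0$.
\item Let $\nu:Y'\to Y$ be a resolution of a normal variety, $\gamma\in\BC(Y)$, $E\geq0$ a $\nu$-exceptional $\R$-divisor, and $\sigma\geq0$ a smooth closed $(1,1)$-form on $Y'$. If $\nu^*\gamma+E-\sigma$ is pseudo-effective, then so is $\nu^*\gamma-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
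(1) If $\Theta\geq0$ is a current in $g^*\xi$ and $d=\dim M-\dim T$, then $g_*(\Theta\wedge\omega_M^d)$ is a positive current in a positive multiple of $\xi$. For bigness, apply this to $\xi-\delta\omega_T$ with $0<\delta\ll1$.

(2) A decomposition $\pi^*\xi=\omega+D$ exists by Demailly's regularization theorem and resolution of singularities, see the proof of \cite[Theorem 3.4]{DP04}. Choose $A_0\subsetneq Z$ containing $A$, $\pi(\Supp D)$ and the locus over which $\pi$ is not an isomorphism. Let $\mu$ be a sequence of smooth blow-ups over $A_0$ after which the preimage of $A_0$ is a divisor. There is an $\R$-divisor $E\geq0$ with exactly this support such that $\mu^*\omega-E$ is K\"ahler. Replace $\omega$ and $D$ by $\mu^*\omega-E$ and $\mu^*D+E$.

(3) Let $\tau$ be a smooth representative of $\gamma$, and let $\Theta=\nu^*\tau+[E]-\sigma+dd^cu$ be positive. Then $u$ defines a $\tau$-plurisubharmonic function outside a subset of codimension at least two in $Y$. It extends to $Y$ by normality, so $\Theta+\sigma\geq[E]$. Since $\sigma$ is smooth, the generic Lelong numbers of $\Theta$ along $E$ are at least the coefficients of $E$. Hence $\Theta\geq[E]$ by Siu's decomposition.
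\end{proof}

\begin{lemma}\label{l-alpha}
There is a nef class $\alpha\in\BC(X)$ which is positive on every curve that is not null.
\end{lemma}

\begin{proof}
Take $\alpha$ in the relative interior of the dual cone $\NA(X)^\vee$. The class of a curve $C$ is non-negative on this cone. If $\alpha\cdot C=0$, then $[C]$ vanishes on the whole cone, and so $-[C]\in\NA(X)^{\vee\vee}=\NA(X)$.
\end{proof}

The next lemma is a variant of the gluing argument in \cite[Section 3]{DP04}.

\begin{lemma}\label{l-glue}
Let $\xi,\alpha\in\BC(X)$ with $\alpha$ nef. Suppose that for every subvariety $V\subset X$ there is a number $t_V$ such that $\xi+t_V\alpha$ is big on $V$. Then $\xi+t\alpha$ is K\"ahler for $t\gg0$.
\end{lemma}

\begin{proof}
We show by Noetherian induction on closed analytic subsets $A\subset X$ that $(\xi+t\alpha)|_A$ is K\"ahler for $t\gg0$. This is clear if $A$ is finite. Otherwise write $A=V\cup A'$, where $V$ is an irreducible component of positive dimension and $A'$ is the union of the other components. Choose $\pi:T\to V$ and $\pi^*(\xi+t_V\alpha)=\omega+D$ as in Lemma \ref{l-big}(2), with $V\cap A'\subset A_0$. Put $A_1=A_0\cup A'\subsetneq A$.

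Let $t\geq t_V$ be such that $(\xi+t\alpha)|_{A_1}$ is K\"ahler, and let $\tau$ be a smooth representative of $\xi+t\alpha$. By \cite[Proposition 3.3(i)]{DP04}, a class which is K\"ahler on an analytic subset is K\"ahler on a neighborhood of it. So there is a smooth function $\varphi$ on a neighborhood $U$ of $A_1$ in $A$ such that $\tau+dd^c\varphi$ is K\"ahler.

The class $\omega+(t-t_V)\pi^*\alpha$ is K\"ahler. Therefore there is a smooth function $\psi$ on the manifold $A\setminus A_1=T\setminus\Supp D$, with logarithmic poles along $D$, such that $\tau+dd^c\psi>0$. Set $\psi=-\infty$ on $A_1$.

Choose an open set $U'$ with $A_1\subset U'\Subset U$ and a constant $c$ such that $\varphi-c<\psi-2$ on $\partial U'$. The regularized maximum of $\varphi-c$ and $\psi$ equals $\varphi-c$ near $A_1$ and equals $\psi$ near $\partial U'$. Extending it by $\psi$, we obtain a smooth function $u$ on $A$ such that $\tau+dd^cu$ is K\"ahler.
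\end{proof}

\subsection{Relative canonical classes}
We use the positivity of relative $m$-Bergman kernels in the following form.

\begin{theorem}[{\cite[Theorem 0.1]{BP10}, \cite[Section 4]{PT18}, \cite{Cao17}}]\label{t-bergman}
Let $g:M\to U$ be a surjective projective morphism with connected fibers between K\"ahler manifolds, not necessarily compact. Let $L$ be a $\Q$-line bundle with a plurisubharmonic weight $\phi$ such that $e^{-\phi}$ is locally integrable on a general fiber $F$. Suppose that $mL$ is a line bundle and $H^0(F,m(K_F+L))\neq0$. Then the weight defined on general fibers by
\[\psi(x)=\sup\Big\{\tfrac1m\log|v(x)|^2\ :\ v\in H^0(F,m(K_F+L)),\ \int_F|v|^{2/m}e^{-\phi}\leq1\Big\}\]
extends to a plurisubharmonic weight on $K_{M/U}+L$.
\end{theorem}

The following consequence is a variant of \cite[Theorem 2.2]{HP24}, and it is proved by the same method.

\begin{lemma}\label{l-wp}
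Let $g:M\to T$ be a surjective projective morphism with connected fibers between compact K\"ahler manifolds. Let $\Gamma\geq0$ be an $\R$-divisor with simple normal crossing support whose horizontal coefficients are at most $1$. Let $\beta=c_1(N)+g^*\zeta$ be a nef class, where $N$ is an $\R$-line bundle and $\zeta\in\BC(T)$. If $K_M+\Gamma+N$ is pseudo-effective on a general fiber, then $K_{M/T}+\Gamma+\beta$ is pseudo-effective.
\end{lemma}

\begin{proof}
Choose a $g$-ample line bundle $A$ and a K\"ahler class $\omega$ on $T$ such that $A+g^*\omega$ is K\"ahler. Fix $s>0$. Choose a $\Q$-line bundle $L$ close to $N+sA$, and a $\Q$-divisor $0\leq\Gamma'\leq\Gamma$ close to $\Gamma$ whose horizontal coefficients are less than $1$. We may assume that $L+g^*(\zeta+s\omega)$ is K\"ahler and that $L+\Gamma'-N-\Gamma$ is $g$-ample. Then $K_M+\Gamma'+L$ is big on a general fiber. By semicontinuity, a fixed multiple of it has a non-zero section on a general fiber.

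Let $\tau$ be a smooth form in $\zeta+s\omega$. Let $\phi$ be a smooth weight on $L$ with $dd^c\phi+g^*\tau>0$, and let $\phi_{\Gamma'}$ be the canonical singular weight of $\Gamma'$. On a ball $U\subset T$ write $\tau=dd^cu$. Theorem \ref{t-bergman}, applied to the weight $\phi+\phi_{\Gamma'}+u\circ g$, gives a plurisubharmonic weight $\psi_U$ on $K_{M/T}+\Gamma'+L$ over $U$.

Since $u\circ g$ is constant on the fibers, $\psi_U-u\circ g$ does not depend on $u$. These weights therefore glue to a global weight $\psi$ with $dd^c\psi+g^*\tau\geq0$. Thus $K_{M/T}+\Gamma'+L+g^*(\zeta+s\omega)$ is pseudo-effective. We conclude by letting $s\to0$, $L\to N$ and $\Gamma'\to\Gamma$.
\end{proof}

\subsection{Rational curves}
Rational curves enter the proof only through the next statement.

\begin{proposition}\label{p-psef}
Let $T$ be a compact K\"ahler manifold and let $A\subsetneq T$ be closed analytic. Let $\alpha$ be a nef class which is positive on every rational curve not contained in $A$. Then for every K\"ahler class $\omega$, the class $K_T+\omega+t\alpha$ is pseudo-effective for $t\gg0$.
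\end{proposition}

\begin{proof}
Let $n=\dim T$. The classes of the curves with $\omega\cdot C\leq2n$ form a bounded subset of a lattice in $H_2(T,\R)$, so they are finite in number (compare \cite[Corollary 3.5]{HLX26}). Hence for $t\gg0$ the K\"ahler class $H=\omega+t\alpha$ satisfies
\begin{equation}\label{e-degree}
H\cdot C>2n\qquad\text{for every rational curve }C\not\subset A.
\end{equation}
We claim that $K_T+H$ is pseudo-effective. This follows from the recent result \cite[Theorem 1.3]{LSWZ26}. We give a proof based on \cite{Ou25}.

Let $\mu:M\to T$ be a resolution on which the MRC fibration becomes a morphism $r:M\to R$ to a K\"ahler manifold. By \cite{GHS03}, $R$ is not uniruled. Hence $K_R$ is pseudo-effective by Ou's theorem \cite{Ou25}. A general fiber $F$ is rationally connected, so every holomorphic $2$-form on $M$ comes from $R$. By the first case of \cite[Theorem 1.1]{CH24}, this implies that $r$ is projective.

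Let $P$ be an $r$-ample line bundle and let $d=\dim F$. The map $x\mapsto r_*(x\cdot P^d)/(P^d\cdot F)$ is a morphism of Hodge structures $H^2(M,\Q)\to H^2(R,\Q)$ which is left inverse to $r^*$. Its kernel is of type $(1,1)$, so it is spanned by classes of line bundles. Thus $\mu^*H=c_1(N)+r^*\zeta$ for an $\R$-line bundle $N$ and a class $\zeta\in\BC(R)$.

Suppose that $K_F+N|_F$ is not pseudo-effective. By \cite{BDPP13}, $F$ is covered by curves $C$ with $-K_F\cdot C>N\cdot C\geq0$. As $N|_F$ is nef, \cite[Theorem II.5.8]{Kol96} gives a rational curve $C'$ through a general point of $F$ with
\[N\cdot C'\leq2d\,\frac{N\cdot C}{-K_F\cdot C}\leq2n.\]
Then $\mu(C')$ contradicts \eqref{e-degree}. So Lemma \ref{l-wp} applies and shows that $K_{M/R}+\mu^*H$ is pseudo-effective. The claim follows by adding $r^*K_R$ and pushing forward to $T$.
\end{proof}

\subsection{Generalized pairs}
We follow the conventions of \cite{HP24,HLX26}. A \emph{generalized pair} $(Y,B+\bbeta)$ on a normal variety $Y$ is given by a resolution $\nu:Y'\to Y$, an $\R$-divisor $\Delta$ on $Y'$ with simple normal crossing support, and a nef class $\beta=\bbeta_{Y'}$ such that
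\[B=\nu_*\Delta\geq0,\qquad K_{Y'}+\Delta+\beta=\nu^*\gamma\]
for a class $\gamma=[K_Y+B+\bbeta_Y]\in\BC(Y)$. We may replace $Y'$ by a higher log resolution $\mu:Y''\to Y'$, and $(\Delta,\beta)$ by $(\mu^*\Delta-K_{Y''/Y'},\mu^*\beta)$.

Write $\Delta=\Delta^+-\Delta^-$, where $\Delta^\pm\geq0$ have no common component. Then $\Delta^-$ is $\nu$-exceptional. Let $\Delta^{=1}$, $\Delta^{\geq1}$ and $\Delta^{>1}$ be the unions of the components with the indicated coefficients. The non-klt locus is $\nu(\Delta^{\geq1})$, and the non-log canonical locus is $\nu(\Delta^{>1})$. The pair is \emph{generalized klt}, resp.\ \emph{generalized log canonical}, if the corresponding locus is empty. The \emph{log canonical centers} are the images of strata of $\Delta^{=1}$ which are not contained in $\nu(\Delta^{>1})$. None of these notions depends on the resolution.

\section{Crepant structures and adjunction}\label{s-adj}

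Fix a space $X$ and a smooth Hermitian form $h$ on it. Thus $h$ is locally the restriction of a positive definite $(1,1)$-form under an embedding. It need not be closed.

\begin{definition}
A \emph{crepant structure} $\cY$ of class $\xi\in\BC(X)$ consists of a generalized pair $(Y,B+\bbeta)$ on a normal variety and a projective morphism $f:Y\to X$, not necessarily surjective, such that $[K_Y+B+\bbeta_Y]=f^*\xi$. Its dimension is $\dim Y$. With $f'=f\circ\nu$, we put
\[Z(\cY)=f(Y),\qquad\Nklt(\cY)=f'(\Delta^{\geq1}),\qquad\Nlc(\cY)=f'(\Delta^{>1}).\]
A \emph{stratum} of $\cY$ is a subvariety $f'(\Sigma)\not\subset\Nlc(\cY)$, where $\Sigma$ is $Y'$ or a stratum of $\Delta^{=1}$.

We say that $\cY$ is \emph{positive} if, on some resolution, $\beta=\beta_0+\sigma$, where $\beta_0$ is nef and $\sigma$ is a smooth closed form with $\sigma\geq c\,f'^*h$ for some $c>0$. This then holds on every higher resolution.
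\end{definition}

\begin{construction}\label{c-twist}
Let $\cY$ be a crepant structure of class $\xi$, and let $\theta$ be big on $Z(\cY)$. Choose $\pi:T\to Z(\cY)$ and $\pi^*\theta=\omega+D$ as in Lemma \ref{l-big}(2). We may assume that $f'$ factors through a morphism $g:Y'\to T$, and that $\Supp\Delta\cup\Supp g^*D$ has simple normal crossings. For $s>0$, the data
\[\Delta_s=\Delta+s\,g^*D,\qquad\beta_s=\beta+s\,g^*\omega\]
define a crepant structure $\cY_s$ of class $\xi+s\theta$ with the same morphism $f:Y\to X$. It is positive, because $\omega\geq c\,\pi^*h$ for some $c>0$. If $s$ is sufficiently small, then $\Nklt(\cY_s)=\Nklt(\cY)$.
\end{construction}

\begin{proposition}\label{p-adj}
Let $\cY$ be a crepant structure of class $\xi$ and dimension $d$. There are crepant structures $\cS_1,\dots,\cS_r$, $r\geq0$, of class $\xi$ and dimension $d-1$ with the following properties.
\begin{enumerate}
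\item $\Nklt(\cY)\subset\Nlc(\cY)\cup\bigcup_iZ(\cS_i)$.
\item $\Nlc(\cS_i)\subset\Nlc(\cY)$, and every stratum of $\cS_i$ which is not contained in $\Nlc(\cY)$ is a stratum of $\cY$.
\item If $\cY$ is positive, then so is each $\cS_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. We extract the non-klt locus.} This is a simple form of the construction of dlt models, cf.\ \cite[Theorem 3.3]{HLX26}. Write
\[L=-\lfloor\Delta\rfloor=N-G,\]
where $N,G\geq0$, $\Supp N=\Supp\Delta^-$ and $\Supp G=\Delta^{\geq1}$. The $\R$-line bundle
\[L-(K_{Y'}+\{\Delta\})=-(K_{Y'}+\Delta)\]
is $\nu$-nef, since $\beta$ is nef. It is $\nu$-big, since $\nu$ is bimeromorphic. So, locally over $Y$, there is a klt pair $(Y',\Gamma)$ with $K_{Y'}+\Gamma\sim_\R L$.

A klt pair which is projective over an analytic base, and whose adjoint divisor is relatively big, has a log canonical model locally over the base \cite{Fuj22,DHP24}. In our case these models are relative ample models of $L$, so they glue. We obtain a normal variety $\bar Y$, a projective morphism $\rho:\bar Y\to Y$, and a bimeromorphic map $\phi:Y'\dashrightarrow\bar Y$ over $Y$ which extracts no divisors. We denote pushforwards by $\phi$ with a bar. The divisor $\bar L$ is $\Q$-Cartier and $\rho$-ample. On a common resolution $p:Y''\to Y'$, $q:Y''\to\bar Y$ we have
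\begin{equation}\label{e-model}
p^*L\geq q^*\bar L.
\end{equation}

Since $\rho_*(\bar G-\bar N)=\nu_*G\geq0$, the negativity lemma gives $\bar G\geq\bar N$. These divisors have no common component, so $\bar N=0$ and $\bar\Delta\geq0$. Now \eqref{e-model} reads $q^*\bar G\geq p^*(G-N)$. The strict transform of every component of $G$ is therefore contained in $\Supp q^*\bar G$, and so
\begin{equation}\label{e-cover}
\nu(\Delta^{\geq1})\subset\rho(\Supp\bar G).
\end{equation}

\emph{Step 2. We define the structures.} Replace $Y'$ by $Y''$, chosen to be a log resolution. Then $q:Y'\to\bar Y$ is a morphism and $q_*\Delta=\bar\Delta\geq0$. For each component $\bar S$ of $\bar\Delta$ with coefficient $1$, let $S$ be its normalization and let $S'\subset Y'$ be its strict transform. Put $\Delta_{S'}=(\Delta-S')|_{S'}$. Then $S'\to S$ is a resolution, $S\to X$ is projective, and
\[K_{S'}+\Delta_{S'}+\beta|_{S'}=(f'^*\xi)|_{S'}.\]
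We show in Step 3 that the pushforward of $\Delta_{S'}$ to $S$ is effective. So these data define a crepant structure of class $\xi$. Let $\cS_1,\dots,\cS_r$ be the structures obtained in this way.

The remaining components of $\bar G$ have coefficient greater than $1$ in $\bar\Delta$, and they map into $\Nlc(\cY)$. Hence \eqref{e-cover} gives (1). Since $\Delta$ has simple normal crossing support, $\Delta_{S'}^{>1}\subset\Delta^{>1}$, and $S'$ and the strata of $\Delta_{S'}^{=1}$ are strata of $\Delta^{=1}$. This gives (2). For (3), restrict $\beta_0$ and $\sigma$ to $S'$.

\emph{Step 3. The boundary on $S$ is effective.} This is the usual effectivity of the different, cf.\ \cite[Section 4.1]{Kol13} and \cite[Remark 4.8]{BZ16}. We recall the argument. There is nothing to prove if $d=1$. Otherwise the question is local at general points of subvarieties of codimension two in $\bar Y$. Cutting by general hyperplanes in a local embedding, we may assume that $\bar Y$ is a normal surface germ.

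Let $m:Y'\to M$ be the morphism to the minimal resolution, and put $\Delta_M=m_*\Delta$ and $S_M=m_*S'$. Since $-(K_{Y'}+\Delta)$ is nef over $\bar Y$, so is $-(K_M+\Delta_M)$. As $K_M$ is nef over $\bar Y$, so is $-\Delta_M$. The negativity lemma gives $\Delta_M\geq0$, and hence $\Delta_M\geq S_M$. It also gives $K_{Y'}+\Delta\geq m^*(K_M+\Delta_M)$. Therefore
\[\Delta-S'\geq m^*(K_M+S_M)-K_{Y'}-S'.\]
Neither side contains a component of $S'$. The restriction of the right hand side to $S'$ is the conductor of the normalization $S'\to S_M$, which is effective.
\end{proof}

\section{Proof of Theorems \ref{t-main} and \ref{t-general}}\label{s-proof}

The main step is the following proposition.

\begin{proposition}\label{p-key}
Let $\alpha\in\BC(X)$ be nef and positive on every rational curve. Let $\cY$ be a positive crepant structure of class $\xi$, and let $V\subset Z(\cY)$ be a subvariety not contained in $\Nlc(\cY)$. Then $\xi+t\alpha$ is big on $V$ for $t\gg0$.
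\end{proposition}

\begin{proof}
Put $Z=Z(\cY)$. We may assume that $\dim V>0$.

\emph{Step 1. The case $V=Z$.} Let $Y\to Z'\to Z$ be the Stein factorization. Let $T\to Z'$ be a resolution which is a composition of blow-ups, and let $\pi:T\to X$ be the induced morphism. Choose $E\geq0$ on $T$ such that $-E$ is $\pi$-ample. We may assume that $f'=\pi\circ g$, where $g:Y'\to T$ is a projective morphism with connected fibers. Since $Z\not\subset\Nlc(\cY)$, the $g$-horizontal coefficients of $\Delta$ are at most $1$.

Write $\beta=\beta_0+\sigma$ with $\beta_0$ nef and $\sigma\geq c\,f'^*h$. Patching relative Fubini--Study metrics by a partition of unity on $X$, we find a smooth form $\chi$ in the class of $-E$ which is positive definite on the kernel of $d\pi$ at every point. The form $\pi^*h$ is semipositive with exactly this kernel. By compactness, there are $\delta>0$ and a K\"ahler form $\omega$ on $T$ such that
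\[c\,\pi^*h+\delta\chi\geq2\omega.\]
Thus the closed form $\sigma+g^*(\delta\chi-2\omega)$ is semipositive, and the class $\beta_1=\beta-g^*(\delta E+2\omega)$ is nef. We have
\[K_{Y'}+\Delta^++\beta_1=\Delta^-+g^*(\pi^*\xi-\delta E-2\omega).\]
This expresses $\beta_1$ as the sum of the $\R$-line bundle $N=-(K_{Y'}+\Delta)$ and a class from $T$. Moreover $K_{Y'}+\Delta^++N=\Delta^-$ is effective. By Lemma \ref{l-wp}, the class
\begin{equation}\label{e-wp}
\Delta^-+g^*(\pi^*\xi-\delta E-2\omega-K_T)
\end{equation}
is pseudo-effective.

The morphism $\pi$ is generically finite onto $Z$, and $\pi^*\alpha$ is positive on every rational curve which is not contracted by $\pi$. By Proposition \ref{p-psef}, the class $K_T+\omega+t\pi^*\alpha$ is pseudo-effective for $t\gg0$. Adding its pullback and $\delta g^*E$ to \eqref{e-wp}, we see that
\[f'^*(\xi+t\alpha)+\Delta^--g^*\omega\]
is pseudo-effective. Since $\Delta^-$ is $\nu$-exceptional, Lemma \ref{l-big}(3) allows us to drop it. By Lemma \ref{l-big}(1), $\pi^*(\xi+t\alpha)-\omega$ is pseudo-effective. Hence $\xi+t\alpha$ is big on $Z$.

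\emph{Step 2. The general case.} We argue by induction on $\dim Y$, for all classes $\xi$ at once. By Step 1 we may assume that $V\neq Z$.

Suppose first that $V\subset\Nklt(\cY)$. By Proposition \ref{p-adj}, there is a positive crepant structure $\cS$ of class $\xi$ and of smaller dimension with $V\subset Z(\cS)$ and $V\not\subset\Nlc(\cS)$. We conclude by induction.

Suppose now that $V\not\subset\Nklt(\cY)$. By Step 1, the class $\theta=\xi+t_0\alpha$ is big on $Z$ for some $t_0$. Apply Construction \ref{c-twist} to $\theta$, choosing $D$ so that $V\subset\pi(\Supp D)$. Consider the components $P$ of $\Supp\Delta\cup\Supp g^*D$ with $V\subset f'(P)$. All of them have coefficient less than $1$ in $\Delta$, and at least one of them appears in $g^*D$. Hence there is a smallest $s>0$ for which one of them has coefficient $1$ in $\Delta_s$. Since $V$ is irreducible,
\[V\subset\Nklt(\cY_s),\qquad V\not\subset\Nlc(\cY_s).\]
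The structure $\cY_s$ is positive, it has the same dimension as $\cY$, and its class is $(1+s)\xi+st_0\alpha$. By the previous case, $(1+s)\xi+(st_0+t)\alpha$ is big on $V$ for $t\gg0$. It remains to divide by $1+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}]
Each component of $Y$ defines a crepant structure of class $\eta$. Apply Proposition \ref{p-adj} to these structures, then to the resulting ones, and so on. The dimension drops at each stage, so all the structures that occur form a finite family $\mathfrak F$.

By Proposition \ref{p-adj}(2), each $\cS\in\mathfrak F$ satisfies $\Nlc(\cS)\subset W$. Moreover, if $Z(\cS)\not\subset W$, then $Z(\cS)$ is the image of a component of $Y$ or of a log canonical center, and so $\theta$ is big on it. Apply Construction \ref{c-twist} to $\theta$ and to each such $\cS$. There is an $\epsilon_0>0$ such that $\Nklt(\cS_\epsilon)=\Nklt(\cS)$ for all of them and for all $0<\epsilon<\epsilon_0$.

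Fix such an $\epsilon$. By Lemma \ref{l-glue}, it suffices to show that for each subvariety $V\subset X$ the class $\eta+\epsilon\theta+t\alpha$ is big on $V$ for $t\gg0$. If $V\subset W$, this holds because $\alpha$ is big on $V$.

If $V\not\subset W$, choose $\cS\in\mathfrak F$ of minimal dimension with $V\subset Z(\cS)$. Such a structure exists because $f$ is surjective. By minimality and Proposition \ref{p-adj}(1), $V$ is not contained in $\Nklt(\cS)=\Nklt(\cS_\epsilon)$. In particular $V\not\subset\Nlc(\cS_\epsilon)$. Since $\cS_\epsilon$ is positive and of class $\eta+\epsilon\theta$, Proposition \ref{p-key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
A K\"ahler class is log big, positive on curves, and non-negative on $\NA(X)$. So both conditions are necessary. Conversely, let $\theta$ be log big and let $\alpha$ be given by Lemma \ref{l-alpha}. By (1), $\alpha$ is positive on every rational curve. Theorem \ref{t-general}, with $f={\rm id}_X$ and $W=\emptyset$, gives a K\"ahler class.
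\end{proof}

The version for arbitrary singularities stated after Theorem \ref{t-general} follows in the same way: add to $\alpha$ a nef class which is K\"ahler on $W$.

\begin{proof}[Proof of Corollary \ref{c-klt}]
Suppose that both alternatives fail. Let $U\subset\BC(X')$ be spanned by $\nu^*\BC(X)$ and the exceptional divisors. Let $Q$ be the closure of the sum of $U$ and the pseudo-effective cone, and let $\alpha$ be as in Lemma \ref{l-alpha}. Proposition \ref{p-psef}, applied to $\nu^*\alpha$, shows that $K_{X'}+\omega\in Q$ for every K\"ahler class $\omega$. Hence $K_{X'}\in Q$.

Write $\nu^{-1}_*B=\sum b_iB_i$ with $b_i>0$. The classes $K_{X'}$, $B_i$ and $\bbeta_{X'}$ lie in the convex cone $Q$, and
\[K_{X'}+\sum b_iB_i+\bbeta_{X'}\in U.\]
So their negatives lie in $Q$ as well. Thus $Q$ contains the whole vector space described in (2), and there is a big class $\lambda$ with $-\lambda\in Q$.

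Since bigness is open, there are $u\in U$ and a pseudo-effective class $p$ such that $u-p$ is big. Then $u$ is big. Write $u=\nu^*\theta+E^+-E^-$ with $E^\pm\geq0$ exceptional. Then $\nu^*\theta+E^+$ is big, and so $\theta$ is big by Lemma \ref{l-big}(3). By Theorem \ref{t-main}, $X$ is K\"ahler, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-kleiman}]
Apply Theorem \ref{t-general} with $f={\rm id}_X$ and $\theta=\alpha=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-proj}]
Let $\alpha$ be the class of an $\R$-line bundle in the relative interior of $\NE(X)^\vee$. As in Lemma \ref{l-alpha}, it is positive on every curve $C$ with $-[C]\notin\NE(X)$. It is nef in our sense, because a compact K\"ahler manifold which is generically finite over a subvariety of $X$ is projective.

The conditions in (1) are clearly necessary. If they hold, then Theorem \ref{t-general} gives a K\"ahler class which is the class of an $\R$-line bundle. A nearby $\Q$-line bundle is positive, and hence ample by Grauert's criterion \cite{Gra62}.

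For (2), suppose that there is no such curve. Then $\alpha$ is positive on rational curves and big on every subvariety of $\Nklt(X,B)$. The pushforward of an effective ample divisor from a resolution is $\Q$-Cartier and big. Adding a large multiple of $\alpha$ to it gives a log big class $\theta$. As before, Theorem \ref{t-general} shows that $X$ is projective.
\end{proof}

\section{Proof of Theorem \ref{t-example}}\label{s-example}

We construct a $\Q$-factorial projective threefold whose singularities are cones over a product of elliptic curves, and then we modify it locally.

\begin{proof}[Proof of Theorem \ref{t-example}]
\emph{Step 1. A $\Q$-factorial family of cones.} Let $G$ be the dihedral group of order $8$. Let $\Gamma$ be a connected \'etale $G$-cover of a curve of genus $2$, and let $G$ act diagonally on $H=\Gamma^3$. The action is free, so $H/G$ is a smooth threefold with ample canonical bundle and without rational curves.

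Choose an elliptic curve $F$ with ${\rm Hom}({\rm Jac}(\Gamma),F)=0$. Let $G$ act on $A=F\times F$ by changing signs and exchanging the factors. The ample line bundle $L=\OO_F(3\cdot0)\boxtimes\OO_F(3\cdot0)$ is $G$-linearized. Since $G$ contains $-1$ and acts irreducibly on the tangent space of $A$,
\[(\Pic(A)\otimes\Q)^G=\Q L.\]

Let $Z_0$ be the normal projective cone over $(A,L)$. By the choice of $F$,
\[\Cl(Z_0\times H)=\Pic(A\times H)=\Pic(A)\oplus\Pic(H).\]
Here $L$ and the elements of $\Pic(H)$ correspond to Cartier divisors. So every $G$-invariant Weil divisor on $Z_0\times H$ is $\Q$-Cartier, and the \'etale quotient
\[\mathcal Z=(Z_0\times H)/G\]
is a normal $\Q$-factorial projective sixfold. It is a fiber bundle over $H/G$ with fiber $Z_0$. Its singular locus is the section $\Sigma$ formed by the vertices.

\emph{Step 2. A threefold section.} Embed $\mathcal Z$ in a projective space, and let $Z$ be its intersection with three general cubics. By the theorem of Ravindra and Srinivas \cite{RS06}, the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to that of a general member of an ample base point free linear system. Applying this three times, we see that $Z$ is a normal $\Q$-factorial threefold.

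The morphism $Z\to H/G$ is finite. Indeed, vanishing on a given subvariety of positive dimension imposes at least $4$ conditions on a cubic. So the triples of cubics which meet a given fiber of $\mathcal Z\to H/G$ in positive dimension form a set of codimension at least $4>\dim H/G$. It follows that $Z$ contains no rational curves and that $K_Z$ is big.

By Bertini's theorem, $Z$ is smooth outside $\Sigma$, and the three cubics meet $\Sigma$ transversally in a non-empty finite set. Near such a point, the implicit function theorem exhibits $Z$ as the graph of a holomorphic map from the germ of $Z_0$ at its vertex to $H$. Thus each singularity of $Z$ is analytically isomorphic to the vertex of the affine cone over $(A,L)$.

\emph{Step 3. The small modification.} Consider
\[X_0={\rm Spec}_F\bigoplus_{m\geq0}({\rm pr}_1)_*L^{\otimes m}\longrightarrow{\rm Spec}\bigoplus_{m\geq0}H^0(A,L^{\otimes m}).\]
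This proper morphism contracts the zero section, which is a copy of $F$, and it is an isomorphism elsewhere. Locally over $F$, the space $X_0$ is the product of a disc and the cone over a smooth plane cubic. So $X_0$ is normal, Gorenstein and log canonical.

Performing this modification at every singular point of $Z$, we obtain a Moishezon threefold $X$ and a small morphism $\mu:X\to Z$ whose non-trivial fibers are elliptic curves. Hence $X$ contains no rational curves, and $K_X=\mu^*K_Z$ is big. A reflexive sheaf of rank one on $X$ is determined outside these fibers, where it comes from a Weil divisor on $Z$. Since $Z$ is $\Q$-factorial, $X$ is strongly $\Q$-factorial.

\emph{Step 4. There are no K\"ahler classes.} Let $X_1\to X$ be a small modification, possibly the identity. The normalization of a K\"ahler space is K\"ahler, so we may assume that $X_1$ is normal. Let $\xi\in\BC(X_1)$, let $p:Y\to X_1$ be a resolution with $Y$ projective, and let $q:Y\to Z$ be the induced morphism.

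On a smooth projective variety, numerically trivial $1$-cycles are trivial in rational homology. So there is an $\R$-divisor $D$ on $Y$ with $D\cdot C=p^*\xi\cdot C$ for every curve $C$. As $Z$ is $\Q$-factorial, we may write $D=q^*q_*D+E$, where $E$ is $q$-exceptional. Since $X_1\to Z$ is small, $E$ is $p$-exceptional. It is also numerically trivial over $X_1$, so $E=0$ by the negativity lemma.

Now choose a curve $C\subset Y$ which maps onto one of the elliptic fibers of $\mu$. Then $p(C)$ is a curve and $\xi\cdot p_*C=q^*q_*D\cdot C=0$. Therefore $\xi$ is not K\"ahler.
\end{proof}

The log canonical centers of this threefold are the elliptic fibers of $\mu$, and every class has degree zero on them. So condition (2) of Theorem \ref{t-main} fails only on the log canonical centers.

\begin{remark}\label{r-cy}
It remains open whether a generalized klt variety in class $\mathcal C$ without null rational curves always carries a big class. By Theorem \ref{t-main}, this is equivalent to deleting alternative (b) from \cite[Theorem 1.3]{HLX26} in all cases.

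The following special case shows the difficulty. Let $Y$ be a smooth projective Calabi--Yau threefold with $h^{1,1}(Y)=1$, and let $C\subset Y$ be a smooth rational curve with normal bundle $\OO(-1)^{\oplus2}$. Contracting $C$ gives a Moishezon threefold $X$ with one ordinary double point. Every class in $\BC(X)$ pulls back to zero on $Y$, so $X$ is not K\"ahler and all its curves are null. A positive answer would therefore imply that every such $Y$ contains a second rational curve. To our knowledge this is not known.
\end{remark}

\end{document}
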